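\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bx}{\mathbf x}
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}

\begin{document}
\title{Blandford--Payne Self-similar Disc Winds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The magnetocentrifugal wind of Blandford and Payne (1982) is a steady self-similar flow of cold plasma off a Keplerian disc, so far known through computation. We prove that it exists for an explicit range of parameters, including their standard choice, and that in this range it never reaches infinity. For every large magnetic lever arm we construct a cold wind that is analytic across both the Alfv\'en surface and the fast magnetosonic separatrix.
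\end{abstract}

\section{Steady cold MHD system}

A pressureless, perfectly conducting plasma in steady motion around a point mass is described by its density $\varrho$, velocity $v$ and magnetic field $B$. In suitable units they satisfy
\begin{gather}
\nabla\cdot(\varrho v)=0,\qquad \nabla\cdot B=0,\qquad \nabla\times(v\times B)=0,\label{E:KIN}\\
\varrho\, v\cdot\nabla v=(\nabla\times B)\times B-\varrho\,\frac{\bx}{|\bx|^3}.\label{E:MOM}
\end{gather}
We consider axisymmetric flows above a thin disc in the plane $z=0$. Let $\theta$ be the latitude, measured from the disc, and let $e_R,e_\theta,e_\phi$ be the radial, latitudinal and azimuthal unit vectors. For every $\beta$ the system is invariant under
\[
(\varrho,v,B)(\bx)\mapsto\big(c^{3-2\beta}\varrho,\ c^{1/2}v,\ c^{2-\beta}B\big)(c\bx),\qquad c>0.
\]
The magnetic surfaces of an invariant flow are dilates of one surface $|\bx|=R(\theta)$. We label them by $a=|\bx|/R(\theta)$ and look for solutions of the form
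\begin{equation}\label{E:ANSATZ}
\varrho=a^{2\beta-3}\frac{\kappa^2}{m},\qquad v=a^{-1/2}(u+re_\phi),\qquad B=a^{\beta-2}\frac{\kappa u}{m}.
\end{equation}
Here $\kappa>0$ is the \emph{mass load}, $m(\theta)$ is the squared Alfv\'en Mach number, and $u=u_Re_R+u_\theta e_\theta+u_\phi e_\phi$ has components depending only on $\theta$. We set
\[
r=R\cos\theta,\qquad u_\theta=\frac{m}{\kappa rR},\qquad v_\phi=r+u_\phi,\qquad U=r^2+\frac2R-3,\qquad \ep=1-\beta .
\]
A prime denotes $d/d\theta$. A dot denotes $\frac d{dt}=\frac{u_\theta}{R}\frac{d}{d\theta}$, the time derivative along the flow on $a=1$. The system reduces to
\begin{align}
\dot R&=u_R,\label{E:R}\\
(m-1)\,ru_\phi&=m(\lambda-r^2),\label{E:ANG}\\
|u|^2&=U,\label{E:BER}\\
\dot Q&=F,\label{E:Q}
\end{align}
where the constant $\lambda$ is the \emph{magnetic lever arm} and
\begin{equation}\label{E:QF}
Q=\frac{m-1}{m}Ru_R,\qquad F=U+2ru_\phi+r^2-\frac1R+\ep\frac Um .
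\end{equation}
Equations \eqref{E:ANG} and \eqref{E:BER} are the classical angular momentum and Bernoulli integrals. The plasma starts from Keplerian rotation, so we impose
\begin{equation}\label{E:BC}
R(0)=1,\qquad m(0)=0,\qquad R'(0)=\sigma>\frac1{\sqrt3}.
\end{equation}
The last condition says that the field leans more than $30^\circ$ from the vertical. As in \cite{BP}, the density is unbounded at the disc, while $v$, $B$ and the vertical mass flux are finite there.

The system is singular where $m=1$, and also at the zeros of
\[
D=1-\frac{mu_\theta^2}{U}.
\]
At a zero of $D$ the velocity across the cone $\theta=\mathrm{const}$ equals the fast magnetosonic speed $|B|/\sqrt\varrho$.

\begin{definition}[Wind]
A \emph{wind} is a real-analytic solution $(R,m,u_R,u_\phi)$ of \eqref{E:R}--\eqref{E:BC} on an interval $[0,\theta_*)\subset[0,\frac\pi2)$, with $R,m>0$ for $\theta>0$, such that $m(\theta_A)=1$ for some $\theta_A$. We call $\theta_A$ an \emph{Alfv\'en point}, and a zero of $D$ a \emph{fast point}.
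\end{definition}

Blandford and Payne \cite{BP} introduced this model with $\beta=\frac34$ and computed a two-parameter family of winds, with $\sigma$ as an eigenvalue. It has become the basic model of jets driven by accretion discs \cite{KS}. Other exponents were studied numerically by Contopoulos and Lovelace \cite{CL}, Ferreira \cite{Fe} and Ostriker \cite{Os}. We know of no earlier existence proof.

None of these computed winds crosses a fast point. The corresponding cone is the fast magnetosonic separatrix, and only a flow that crosses it is shielded from signals sent from downstream \cite{TS,VT}. Ostriker \cite[\S1.4]{Os} observed that such a crossing would single out a one-parameter family of cold winds, and that no example was known. Ferreira \cite{Fe} doubted that his cold jets could cross. Crossings have been computed for purely toroidal fields, which have no Alfv\'en point \cite{Co}, and for winds with thermal pressure by Vlahakis et al.\ \cite{VT} and Ferreira and Casse \cite{FC}; see also \cite{Ce}.

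Throughout the paper we assume
\begin{equation}\label{E:H}
0<\beta<1,\qquad \lambda>3,\qquad 2(1-\beta)(\lambda-1)\ge1 .
\end{equation}
For $\beta=\frac34$ this is just $\lambda>3$.

\begin{theorem}[Existence of the Blandford--Payne wind]\label{T:ONE}
For every
\[
\kappa\ge\kappa_0:=\frac{1}{\lambda\sqrt{\lambda-3}}
\]
there is a $\sigma>1/\sqrt3$ for which a wind exists. It has exactly one Alfv\'en point, and
\[
m'(\theta_A)>0,\qquad r'(\theta_A)>0,\qquad u_R>0>u_\phi\ \text{ on }(0,\theta_A].
\]
\end{theorem}

\begin{theorem}[Cold winds through the fast point]\label{T:TWO}
Let $0<\beta<1$ and $\eta>0$. For every $\lambda\ge\lambda_*(\beta,\eta)$ there exist $\kappa$, $\sigma$ and a wind with a fast point $\theta_F\in(\theta_A,\theta_*)$ at which $D'(\theta_F)<0$. On the cone $\theta=\theta_F$,
\begin{equation}\label{E:JET}
\cos\theta_F<\eta,\qquad r'<0,\qquad \big|a^{1/2}v-\sqrt{2\lambda}\,e_z\big|<\eta\sqrt\lambda .
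\end{equation}
\end{theorem}

\begin{theorem}[No wind reaches infinity]\label{T:THREE}
For every $\kappa>0$ and every wind, $R$ is bounded and $\theta_*<\frac\pi2$. If the wind is maximally continued, there is a $\theta_F\in(\theta_A,\theta_*]$ such that $D>0$ on $(0,\theta_F)$ and $D\to0$ as $\theta\uparrow\theta_F$.
\end{theorem}

\begin{remark}
Theorem \ref{T:ONE} covers the standard parameters $\kappa=0.03$, $\lambda=30$ of \cite{BP}, and its threshold is nearly optimal. With $z=R\sin\theta$ we have $m=\kappa r(r\dot z-z\dot r)$. Hence $r'(\theta_A)>0$ forces $\kappa\lambda\sqrt{U(\theta_A)}>1$, and so
\[
\kappa\lambda\sqrt{\lambda-3+2\lambda^{-1/2}}>1 .
\]
For $\lambda=30$ the necessary and the sufficient bound on $\kappa$ differ by less than one per cent. Related necessary conditions appear in \cite{BP,Fe}.
\end{remark}

\begin{remark}
The total energy per unit mass on $a=1$, including the Poynting flux, is $\lambda-\frac32$. Thus \eqref{E:JET} describes a narrow, recollimating jet whose energy is almost entirely kinetic. We do not claim uniqueness, and we do not compute $\lambda_*$. As in \cite{BP,Os,VT}, the disc is a boundary condition. The need for heating found in \cite{FC} comes from imposing the vertical equilibrium of the disc as well, so it does not conflict with Theorem \ref{T:TWO}.
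\end{remark}

Termination at a finite height has often been seen numerically \cite{Fe,KS,VT}, and exactly cylindrical asymptotics were excluded for $\beta<1$ in \cite{Os}. Under \eqref{E:H}, Theorem \ref{T:THREE} excludes every asymptotic shape, paraboloids included.

\subsection{Methodology}

A wind as in Theorem \ref{T:TWO} joins three singular points of a non-autonomous system: the disc, the Alfv\'en point and the fast point. The positions of the last two are unknown. Smooth passage through a sonic point has been proved for self-similar implosion \cite{MRRS} and gravitational collapse \cite{GHJ}. Like Guo, Had\v zi\'c and Jang \cite{GHJ}, we combine convergent expansions at the singular points, sign conditions preserved by the flow, and semicontinuity of the time at which a sonic surface is met. The shooting arguments are of the classical topological kind \cite{HM}. The ingredients specific to our problem are two monotone quantities.

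\begin{itemize}
\item \emph{Step 1: Alfv\'en point.} Equation \eqref{E:Q} is a virial identity, which we use in place of the usual transfield equation. We show that $F>0$. An Alfv\'en point requires the events $Q=0$ and $r^2=\lambda$ to coincide, and we achieve this by varying $\sigma$.

\item \emph{Step 2: Transverse momentum flux.} For $m>1$ a weighted momentum flux across the cones $\theta=\mathrm{const}$ is monotone. This gives Theorem \ref{T:THREE}, and bounds that are uniform when $\lambda$ and $\omega=\kappa\lambda^{3/2}$ are large.

\item \emph{Step 3: Fast point.} We compare $\theta_F$ with a test cone $\theta_1$. Lightly loaded winds pass this cone with $D>0$, heavily loaded winds reach $D=0$ before it, and $\theta_F=\theta_1$ is impossible. Shooting in $(\kappa,\sigma)$ then yields a wind that runs into a saddle point on $D=0$.
\end{itemize}

\noindent\textbf{Plan of the paper.}
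Section \ref{S:LOCAL} contains the reduction, the positivity of $F$ and the local theory at the disc. Section \ref{S:SUB} treats the region $m<1$ and the Alfv\'en point. Section \ref{S:SUPER} treats the region $m>1$ and the fast point. The theorems are proved in Section \ref{S:MAIN}.

\section{Basic identities and local theory near the disc}\label{S:LOCAL}

\subsection{The reduced equations}

We use the notation
\[
s=\ln R,\qquad L=-\ln\cos\theta,\qquad n=\ln m,\qquad w=(m-1)u_\theta^2,\qquad \Pi=\frac{U+2w}{m^2},
\]
\[
A_1=(2-\beta)U+r^2-R^{-1}-w,\qquad A_2=mv_\phi^2+w-u_\phi^2-r^2 .
\]

\begin{lemma}\label{L:RED}
Suppose that \eqref{E:R}--\eqref{E:BER} hold with $R,m>0$. Then the fields \eqref{E:ANSATZ} satisfy \eqref{E:KIN}, and they satisfy \eqref{E:MOM} if and only if \eqref{E:Q} holds. Equation \eqref{E:Q} implies the two equivalent identities
\begin{align}
\frac{m^2}{2R^{4-2\beta}}\big(R^{4-2\beta}\Pi\big)'&=(1-2\beta)(m-1)u_Ru_\theta+(w+u_\phi^2-mv_\phi^2)\tan\theta,\label{E:PI}\\
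UD\,\dot n&=A_1\dot s+A_2\dot L.\label{E:M}
\end{align}
Conversely, they imply \eqref{E:Q} wherever $u_R\neq0$.
\end{lemma}

\begin{proof}
Let $\varpi=|\bx|\cos\theta$ and $\Psi=a^\beta/\beta$, and let a subscript $p$ denote the poloidal part. By \eqref{E:R}, $B_p=\varpi^{-1}\nabla\Psi\times e_\phi$. Moreover $\varrho v_p=\kappa a^{\beta-3/2}B_p$ and $v\times B=a^{-3/2}\nabla\Psi$. This gives \eqref{E:KIN}.

The residual $\cR=v\cdot\nabla v+\bx/|\bx|^3-\varrho^{-1}(\nabla\times B)\times B$ is homogeneous, so we may evaluate it on $a=1$. There $B_p/\varrho=v_p/\kappa$ and $u\parallel B$. Hence \eqref{E:ANG} and \eqref{E:BER} give
\[
r\cR_\phi=\frac d{dt}\Big(rv_\phi-\frac{ru_\phi}m\Big)=0,\qquad u\cdot\cR=\frac12\frac d{dt}\big(|u|^2-U\big)=0 .
\]
Every vector field $b$ satisfies $\bx\cdot(b\cdot\nabla b)=b\cdot\nabla(\bx\cdot b)-|b|^2$. By homogeneity, $\frac12\bx\cdot\nabla|B|^2=(\beta-2)|B|^2$. Therefore
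\[
R\,\cR_R=\frac d{dt}\Big(Ru_R-\frac{Ru_R}m\Big)-|v|^2+\frac1R-\ep\frac{|B|^2}{\varrho}=\dot Q-F .
\]
Since $u_R\cR_R+u_\theta\cR_\theta=0$ and $u_\theta>0$, it remains to show that \eqref{E:PI} and \eqref{E:M} are both equivalent to $\cR_\theta=0$.

The tensor $\varrho v\otimes v-B\otimes B+\frac12|B|^2\mathrm{Id}$ has the form $|\bx|^{2\beta-4}T(\theta)$. The $\theta$-component of its divergence vanishes if and only if
\[
T_{\theta\theta}'=(1-2\beta)T_{R\theta}+(T_{\theta\theta}-T_{\phi\phi})\tan\theta .
\]
This is \eqref{E:PI}, because
\[
(T_{R\theta},T_{\theta\theta},T_{\phi\phi})=\frac{\kappa^2R^{4-2\beta}}{m^2}\Big((m-1)u_Ru_\theta,\ w+\frac U2,\ mv_\phi^2-u_\phi^2+\frac U2\Big).
\]
To obtain \eqref{E:M}, insert $u_R\,d\theta=u_\theta\,ds$, $\tan\theta\,d\theta=dL$ and
\[
\tfrac12m^2\,d\Pi=r^2(ds-dL)-R^{-1}ds-UD\,dn-2w(2\,ds-dL).\qedhere
\]
\end{proof}

From now on $|v|$ is evaluated on $a=1$. With $j=rv_\phi$, the two integrals give
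\begin{equation}\label{E:J}
|v|^2=2j-3+\frac2R,\qquad j-\lambda=\frac{ru_\phi}m .
\end{equation}
We also record
\begin{equation}\label{E:U}
U=(R-1)^2\Big(1+\frac2R\Big)-R^2\sin^2\theta .
\end{equation}
A solution satisfying \eqref{E:BC} cannot return to $R=1$, since $U$ would be negative there. Together with $U\ge0$, this gives
\begin{equation}\label{E:RR}
R>1,\qquad r>1,\qquad U<r^2\qquad\text{for }\theta>0 .
\end{equation}

\begin{lemma}[Positivity of $F$]\label{L:F}
Suppose that \eqref{E:ANG} and \eqref{E:BER} hold with $R>1$ and $m>0$. Let $g=-u_\phi/r=1-j/r^2$. Then
\[
F\ \ge\ \beta(j-1)+\Big(\ep(\lambda-1)-\frac12\Big)\max(g,0)\ \ge\ \frac\beta2\,\frac{R-1}{R+1}.
\]
\end{lemma}

\begin{proof}
We have $|v|^2\ge j^2/r^2\ge(2j-1)/R^2$. By \eqref{E:J}, this gives $2(j-1)(1-R^{-2})\ge(1-R^{-1})^2$, that is, $j-1\ge\frac{R-1}{2(R+1)}$. With \eqref{E:H} this proves the second inequality. It also shows that $g<1$. Next,
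\[
F-\ep\frac Um=|v|^2-\frac1R=\frac{|v|^2}2+j-\frac32\ \ge\ \frac{j^2}{2r^2}+j-\frac32=\frac32(j-1)-\frac{jg}2 .
\]
This suffices if $g\le0$. If $g>0$, we use $U/m\ge u_\phi^2/m=g(\lambda-j)$ to get
\[
F\ge(j-1)\Big(\frac32-\Big(\frac12+\ep\Big)g\Big)+\Big(\ep(\lambda-1)-\frac12\Big)g .
\]
The coefficient of $j-1$ is at least $1-\ep=\beta$.
\end{proof}

\begin{lemma}\label{L:STRUCT}
A wind has exactly one Alfv\'en point. It satisfies $r^2(\theta_A)=\lambda$, $m'(\theta_A)>0$, $u_R>0$ on $(0,\theta_*)$, and $D>0$ on $(0,\theta_A]$.
\end{lemma}

\begin{proof}
If $m=1$, then $Q=0$ and $r^2=\lambda$. By Lemma \ref{L:F}, $Q$ is strictly increasing, so $\theta_A$ is unique and $m<1$ before it. At $\theta_A$ we have $\dot m\ge0$ and $0<\dot Q=\dot mRu_R$. Hence $\dot m>0$ and $u_R>0$ there. Elsewhere $Q$ and $m-1$ have the same sign, so $u_R>0$. For $m\le1$ we have $UD\ge u_R^2>0$.
\end{proof}

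\subsection{Existence and regularity near the disc}

The following standard fact applies at all three singular points. Parameters can be included as additional coordinates.

\begin{lemma}\label{L:SADDLE}
Let $X$ be an analytic vector field that vanishes on an analytic submanifold $Z$ of codimension two. Suppose that $dX(P)$ has eigenvalues $\nu_-<0<\nu_+$ at a point $P\in Z$. Then an invariant analytic arc passes through $P$, tangent to the eigenvector of $\nu_+$. It eventually contains every orbit that tends to $P$ in backward time, and it depends continuously on $P\in Z$. The same holds for $\nu_-$ and forward time.
\end{lemma}

\begin{proof}
We solve $\nu_+\zeta\,\Gamma'(\zeta)=X(\Gamma(\zeta))$ by a series $\Gamma=P+\sum_{k\ge1}\Gamma_k\zeta^k$, where $\Gamma_1$ is the eigenvector. The other eigenvalues are $\nu_-$ and $0$. So for $k\ge2$ the matrices $k\nu_+-dX(P)$ have inverses of size $O(1/k)$, and the series converges by the method of majorants, locally uniformly in $P$. This arc is the strong unstable manifold of $P$, which contains all orbits that tend to $P$ exponentially in backward time \cite{Ke}.

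It remains to see that such convergence is always exponential. In suitable coordinates $(\zeta_+,\zeta_-,\zeta_0)$ we have $Z=\{\zeta_\pm=0\}$ and
\[
X\zeta_\pm=\nu_\pm(\zeta_0)\zeta_\pm+O(\zeta_+^2+\zeta_-^2),\qquad X\zeta_0=O(|\zeta_+|+|\zeta_-|).
\]
Thus $\zeta_+^2-\zeta_-^2$ increases near $P$. On an orbit tending to $P$ in backward time this forces $|\zeta_-|\le|\zeta_+|$. Then $\zeta_+$ decays exponentially, and so does the distance to $P$.
\end{proof}

For $m\ne1$, equations \eqref{E:ANG} and \eqref{E:QF} say that $u=mb$, where
\begin{equation}\label{E:B}
(b_R,b_\theta,b_\phi)=\Big(\frac{Q}{(m-1)R},\ \frac1{\kappa rR},\ \frac{\lambda-r^2}{(m-1)r}\Big).
\end{equation}
Equation \eqref{E:BER} then becomes
\begin{equation}\label{E:G}
\frac{m^2}{\kappa^2r^2R^2}+\frac{m^2}{(m-1)^2}\Big(\frac{Q^2}{R^2}+\frac{(\lambda-r^2)^2}{r^2}\Big)=U .
\end{equation}
On the open set
\[
\Omega=\big\{(R,\theta,Q):\ R>1,\ 0<\theta<\tfrac\pi2,\ U>0,\ (Q,r^2)\ne(0,\lambda)\big\}
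\]
the left-hand side of \eqref{E:G} increases from $0$ to $\infty$ for $m\in(0,1)$, with positive derivative. So there is a unique root $m\in(0,1)$, and it is analytic. With this root, \eqref{E:R}--\eqref{E:Q} is the regular system
\begin{equation}\label{E:SUB}
R'=\frac{\kappa rR\,Q}{m-1},\qquad Q'=\frac{\kappa rR^2F}{m}\qquad\text{in }\Omega .
\end{equation}

\begin{proposition}\label{P:DISC}
For $\kappa>0$ and $\sigma>1/\sqrt3$ there is a solution of \eqref{E:R}--\eqref{E:BC} that is analytic at $\theta=0$. It has $Q(0)=-\sigma/\kappa$, lies in $\Omega$ for small $\theta>0$, and depends continuously on $(\kappa,\sigma)$.
\end{proposition}

\begin{proof}
Write $R=1+\theta\xi$ and $m=\theta\hat m$. By \eqref{E:U}, $U/\theta^2$ is analytic in $(\theta,\xi)$ and equals $3\xi^2-1$ at $\theta=0$. Divide \eqref{E:G} by $\theta^2$. The implicit function theorem gives a positive analytic function $\hat m(\theta,\xi,Q)$ near $(0,\sigma,-\sigma/\kappa)$. Then $F$ is analytic and vanishes at $\theta=0$, so $F/m$ is analytic too. In the variables $(\theta,\xi,Q)$, the operator $\theta\,d/d\theta$ is the vector field
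\[
\Big(\theta,\ \frac{\kappa rRQ}{m-1}-\xi,\ \theta\,\frac{\kappa rR^2F}m\Big).
\]
It vanishes on $\{\theta=0,\ \xi=-\kappa Q\}$, with eigenvalues $1,-1,0$. The last two belong to the invariant plane $\theta=0$. Hence the unstable arc of Lemma \ref{L:SADDLE} is a graph over $\theta$, and it is the required solution.
\end{proof}

\section{The sub-Alfv\'enic region $m<1$}\label{S:SUB}

\subsection{The sets $\cS$, $\cO$ and $\cA$}

In this subsection $\kappa\ge\kappa_0$, and positive constants $c,C$ depend only on $\beta$ and $\lambda$. We follow the solution of Proposition \ref{P:DISC} for as long as it stays in
\[
\Omega_0=\Omega\cap\{Q<0,\ r^2<\lambda\}.
\]
There $u_R>0>u_\phi$ and $|u|^2<\lambda$. Since $R$ increases, Lemma \ref{L:F} bounds $\dot Q$ from below by a positive number once the solution has left the disc. So it leaves $\Omega_0$ at a finite time $t_0$, and $(R,\theta,Q)$ converges as $t\uparrow t_0$. The limit has $r\ge1$, hence $\theta<\frac\pi2$. According to this limit we divide the pairs $(\kappa,\sigma)$ into three disjoint sets:
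\[
\cS:\ r^2<\lambda;\qquad\quad \cO:\ r^2=\lambda,\ Q<0;\qquad\quad \cA:\ r^2=\lambda,\ Q=0 .
\]
In the first case $U=0$ or $Q=0$ at $t_0$. In the other two, $U>\lambda-3$, and therefore
\begin{equation}\label{E:FASTROT}
\kappa^2r^4U>1\qquad\text{at }t_0 .
\end{equation}

\begin{lemma}\label{L:OPEN}
The sets $\cS$ and $\cO$ are relatively open in $[\kappa_0,\infty)\times(1/\sqrt3,\infty)$.
\end{lemma}

\begin{proof}
For $\cO$ the limit lies in $\Omega$, with $u_\phi=0$ and $\dot r\ge0$. If $\dot r=0$, then $u$ is vertical and $u_\theta=\sqrt U\cos\theta$. This gives $m=\kappa r^2\sqrt U>1$, a contradiction. So $r^2=\lambda$ is crossed transversally, and $\cO$ is open.

For $\cS$ with $U(t_0)>0$, the limit again lies in $\Omega$, and $Q=0$ is crossed transversally by Lemma \ref{L:F}.

It remains to consider $U(t_0)=0$. Then $m\to0$ by \eqref{E:G}. By \eqref{E:M}, all our solutions satisfy
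\begin{gather*}
\dot R=mb_R,\qquad R\dot\theta=mb_\theta,\qquad \dot Q=U+2mrb_\phi+r^2-R^{-1}+\ep m|b|^2,\\
R\big(|b|^2-mb_\theta^2\big)\dot m=A_1b_R+A_2b_\theta\tan\theta .
\end{gather*}
With $b$ given by \eqref{E:B}, this is a regular system for $(R,\theta,Q,m)$ for all $m<1$, including $m\le0$. At $t_0$ we have $\dot R=\dot\theta=0$, $\dot m\le0$ and $\dot Q=A_1=r^2-R^{-1}>0$. If $\dot m(t_0)=0$, differentiating the last equation gives $R^2|b|^2\ddot m=-A_1^2<0$. This is incompatible with $m>0$ before $t_0$. Hence $\dot m(t_0)<0$. Nearby orbits of the extended system then reach $m=0$ while $r^2<\lambda$, so their parameters belong to $\cS$.
\end{proof}

\begin{lemma}\label{L:ENDS}
There are $\sigma_0>1/\sqrt3$ and $K>\sigma_0/\kappa_0$, depending only on $\beta$ and $\lambda$, such that for all $\kappa\ge\kappa_0$:
\begin{enumerate}
\item[(a)] $(\kappa,\sigma_0)\in\cS$;
\item[(b)] $(\kappa,\sigma)\in\cO$ whenever $\sigma\ge K\kappa$.
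\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Proof of part (a).} Let $\sigma=3^{-1/2}+\delta$ with $\delta>0$ small, and consider the part of the orbit in $\Omega_0$ with $\theta\le\delta$. On it $\kappa|Q|\le\sigma$. As long as $R\le\frac32$, equation \eqref{E:ANG} gives
\begin{equation}\label{E:MSMALL}
\frac m{1-m}=\frac{r|u_\phi|}{\lambda-r^2}\le2\sqrt U .
\end{equation}
Thus $R'\le C$ by \eqref{E:SUB}, and $R\le1+C\theta<\frac32$ throughout. By \eqref{E:U},
\begin{equation}\label{E:USMALL}
0<U\le3(R-1)^2-\theta^2+\theta^4 .
\end{equation}
It follows that $m\le C\theta$ and $R'\le\kappa|Q|+C\theta$. Hence $R-1\le(3^{-1/2}+C\delta)\theta$, and \eqref{E:MSMALL}--\eqref{E:USMALL} improve the bound on $m$ to $m\le C\sqrt\delta\,\theta$.

Inequality \eqref{E:USMALL} also gives $R-1\ge\theta/2$, so $F\ge c\theta$ by Lemma \ref{L:F}. Therefore $\kappa Q'\ge c\delta^{-1/2}$, and $R'\le\sigma-c\delta^{-1/2}\theta$ for small $\delta$. If the orbit were still in $\Omega_0$ at $\theta=\delta$, we would have $R-1\le(3^{-1/2}-c\sqrt\delta)\delta$ there, contradicting \eqref{E:USMALL}. So it leaves $\Omega_0$ with $r^2\le\frac94<\lambda$.

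\emph{Proof of part (b).} Let $M\ge1$, and consider the initial part of the orbit in $\Omega_0$ on which $|Q|\ge M$ and $R\le2\sqrt\lambda$. By \eqref{E:SUB}, $\theta\le(R-1)/(\kappa_0M)$. For large $M=M(\lambda)$ this gives $\cos\theta\ge\frac34$ and, by \eqref{E:U}, $U\ge\frac12(R-1)^2$. From \eqref{E:B},
\[
\frac{u_\theta}{u_R}\le\frac1{\kappa_0M},\qquad \frac{|u_\phi|}{u_R}\le\frac{2\lambda}M,
\]
so we may also assume $U\le4u_R^2$. We have $r^2-R^{-1}\le C(R-1)\le Cu_R$ and $u_R/m=u_R+|Q|/R$. Consequently
\[
0<\frac{dQ}{dR}=\frac F{u_R}\le C+\frac{4u_R}m\le C|Q| .
\]
For large $K$, Gr\"onwall's inequality gives $|Q|\ge2M$. Also $R=r/\cos\theta\le\frac43\sqrt\lambda$. Both assumptions thus persist up to $t_0$. There $U>0$ and $Q<0$, so $(\kappa,\sigma)\in\cO$.
\end{proof}

\subsection{Regularity at the Alfv\'en point}

No further condition is needed for a solution with parameters in $\cA$ to cross $m=1$ analytically.

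\begin{proposition}\label{P:ALF}
For $(\kappa,\sigma)\in\cA$ the solution extends analytically past $t_0$ to a wind with $m(t_0)=1$, $u_\phi(t_0)<0$ and $\dot r(t_0)>0$. The extension depends continuously on $(\kappa,\sigma)\in\cA$.
\end{proposition}

\begin{proof}
\emph{Step 1: Desingularisation.} Let $(R_A,\theta_A)$ be the limiting position. By \eqref{E:FASTROT}, $W=(U-(\kappa rR)^{-2})^{1/2}$ is real and positive near it. For $t<t_0$ we have $u_R^2+u_\phi^2\ge W^2$, while $\frac{m-1}m(Ru_R,ru_\phi)=(Q,\lambda-r^2)\to0$. Hence $m\to1$.

We take $Q$ as the independent variable and set
\[
\tau=\frac{\lambda-r^2}{Q}=\frac{ru_\phi}{Ru_R}<0 .
\]
Since $d(r^2)/dQ=2r\dot r/F$ is bounded near $t_0$, so is $\tau$. We have
\[
u_R=r\Big(\frac{U-u_\theta^2}{r^2+\tau^2R^2}\Big)^{1/2},\qquad u_\phi=\frac{\tau Ru_R}r,\qquad 1-\frac1m=\frac Q{Ru_R}.
\]
For bounded $\tau$ and $(R,\theta,Q)$ near $(R_A,\theta_A,0)$, these relations determine $m$ near $1$ as an analytic function of $(R,\theta,Q,\tau)$, by the implicit function theorem. The same is then true of $u$, $F$ and $\dot r=u_R\cos\theta-u_\theta\sin\theta$. In these four variables $Q\,d/dQ$ is the vector field
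\[
X=\Big(\frac{Qu_R}F,\ \frac{Qu_\theta}{RF},\ Q,\ -\frac{2r\dot r+\tau F}F\Big),
\]
which is analytic where $F>0$. At $Q=0$ the numerator $2r\dot r+\tau F$ equals
\[
h(\tau)=2W\cos\theta\sqrt{r^2+\tau^2R^2}-2ru_\theta\sin\theta+\Big((2-\beta)U+r^2-\frac1R\Big)\tau .
\]
This function is strictly convex, and differentiation gives $\pa_\tau h=F$. So the last component of $X$ at $Q=0$ is $-h/\pa_\tau h$.

\emph{Step 2: Convergence of $\tau$.} Evaluate $h$ at $(R_A,\theta_A)$. The limit points of $\tau$ as $Q\uparrow0$ form a compact interval, on which $\pa_\tau h>0$ by Lemma \ref{L:F}. An interior value is crossed infinitely often in both directions, so it is a zero of $h$. Hence the interval is a single point $\tau_A\le0$. Now $\tau$ converges and $d\tau/d\ln|Q|\to-h(\tau_A)/\pa_\tau h(\tau_A)$, so $h(\tau_A)=0$.

\emph{Step 3: Continuation.} The field $X$ vanishes on the surface $\{Q=0,\ h=0\}$. It has eigenvalues $0,0,-1$ within the invariant hyperplane $Q=0$, and the further eigenvalue $1$. By Lemma \ref{L:SADDLE}, our orbit lies on an analytic graph over $Q$ that passes through $Q=0$. The identity $\tau Q=\lambda-r^2$ and the differential equations persist by analyticity, and $d\theta/dQ>0$. We have obtained a wind.

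By \eqref{E:FASTROT}, $h(0)=2r(W\cos\theta-u_\theta\sin\theta)>0$. Hence $\tau_A<0$, and $2r\dot r=-\tau_AF>0$ at $t_0$.

\emph{Step 4: Continuity.} The state at a fixed small $Q<0$ is continuous in $(\kappa,\sigma)$. From there to $Q=0$, the derivatives $dR/dQ$ and $d\theta/dQ$ are bounded, locally uniformly on $\cA$. So $(R_A,\theta_A)$ is continuous on $\cA$. The same holds for $\tau_A$, since it is the only zero of the convex function $h$ at which $\pa_\tau h>0$. Lemma \ref{L:SADDLE} now gives the continuity of the extension.
\end{proof}

\subsection{Position of the Alfv\'en cone}

Recall that $\omega=\kappa\lambda^{3/2}$.

\begin{lemma}\label{L:POS}
Let $(\kappa,\sigma)\in\cA$.
\begin{enumerate}
\item[(a)] If $\lambda>4$, then $(\cos\theta_A)^{C}\le C\omega^2\lambda^{-\beta}$ for an absolute constant $C$.
\item[(b)] If $\kappa$ is sufficiently large in terms of $\beta$ and $\lambda$, then $L(\theta_A)\le1$.
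\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Proof of part (a).} Consider
\[
E=\kappa^2R^{4-2\beta}\,\frac{U+2mu_\theta^2}{m^2}=\kappa^2R^{4-2\beta}\Pi+\frac{2R^{-2\beta}}{\cos^2\theta}.
\]
The derivative of the last term is $4\kappa^2R^{4-2\beta}m^{-2}(u_\theta^2\tan\theta-\beta u_Ru_\theta)$. Let $\theta_2$ be the last latitude below $\theta_A$ at which $r=2$. On $[\theta_2,\theta_A]$ we have $m\le1$ and $U\ge r^2/4$, so $v_\phi^2\le9U$. Hence \eqref{E:PI} gives $|E'|\le C(1+\tan\theta)E$ on this interval.

Since $U\ge u_\theta^2$, we have $E\ge R^{-2\beta}\cos^{-2}\theta$, which is at least $\frac14$ at $\theta_2$. Integration gives $E(\theta_A)\ge c(\cos\theta_A)^C$. On the other hand, $m=1$, $U<\lambda$ and $R=\sqrt\lambda/\cos\theta$ at $\theta_A$. Thus $E(\theta_A)\le3\omega^2\lambda^{-\beta}(\cos\theta_A)^{-4}$.

\emph{Proof of part (b).} While $R\le2$ we have $L=\ln(R/r)\le\ln2$. Afterwards, and up to $\theta_A$,
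\[
\dot L=\frac{m\sin\theta}{\kappa r^2R}\le\frac1\kappa,\qquad \dot Q\ge\frac\beta6 .
\]
By Lemma \ref{L:ENDS}(b), the total increase of $Q$ up to $\theta_A$ is less than $K$. So $L(\theta_A)\le\ln2+6K/(\beta\kappa)$.
\end{proof}

\section{The super-Alfv\'enic region $m>1$}\label{S:SUPER}

For $m>1$ we use the coordinates $(s,L,n)$, which determine $u_\theta$ and $u_\phi$. On the open set
\[
\Sigma=\{s>0,\ L>0,\ n>0,\ U>u_\theta^2+u_\phi^2\}
\]
we put $u_R=(U-u_\theta^2-u_\phi^2)^{1/2}$. By Lemmas \ref{L:RED} and \ref{L:STRUCT}, a wind lies in $\Sigma$ for $\theta>\theta_A$, and there its equations are equivalent to
\begin{equation}\label{E:SUPER}
\frac{dL}{ds}=p,\qquad D\frac{dn}{ds}=N,\qquad\text{where}\quad p=\frac{m\sin\theta}{\kappa r^2u_R},\quad N=\frac{A_1+pA_2}U .
\end{equation}
Note that $d\ln r/ds=1-p$ and $\pa_nD=-3(1-D)$. Where $D>0$, the solutions are the forward orbits of the analytic vector field
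\begin{equation}\label{E:Y}
Y=D\,V+N\pa_n,\qquad V=\pa_s+p\,\pa_L .
\end{equation}

\subsection{Monotonicity and arrival at $D=0$}

\begin{lemma}\label{L:MONO}
Along a wind, for $\theta>\theta_A$,
\begin{gather}
1<j\le2\lambda,\qquad 0<Q/R<u_R\le2\sqrt\lambda,\label{E:SPEED}\\
d\ln\big(R^\ep r^2\Pi\big)\le0,\label{E:DOWN}\\
d\ln\big(R^4\Pi\big)\ge-2q\,dL,\qquad\text{where } q=\frac{mv_\phi^2}U .\label{E:UP}
\end{gather}
\end{lemma}

\begin{proof}
If $r^2\ge\lambda$, then $u_\phi\le0$, so $j\le\lambda$ by \eqref{E:J}. Otherwise $j\le r^2+r\sqrt U\le2\lambda$. Hence $|v|^2\le4\lambda$, and \eqref{E:SPEED} follows. Equation \eqref{E:PI} can be written as
\[
d\ln\Pi=-\frac{(4-2\beta)U+6w}{U+2w}\,ds+\frac{2(w+u_\phi^2-mv_\phi^2)}{U+2w}\,dL .
\]
Since $w>0$, the first fraction lies between $4-2\beta$ and $3$, hence in $[2+\ep,4]$. The second lies in $[-2q,2]$. Both $s$ and $L$ increase, and $\ln r=s-L$. This gives \eqref{E:DOWN} and \eqref{E:UP}.
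\end{proof}

\begin{proposition}\label{P:END}
Along every wind $R$ is bounded. Let $(0,\theta_F)$ be the maximal interval to which the wind can be continued with $D>0$. As $\theta\uparrow\theta_F$, the state $(s,L,n)$ converges to a point $P_F\in\Sigma$ with
\[
D(P_F)=0,\qquad N(P_F)\ge0 .
\]
\end{proposition}

\begin{proof}
In this proof constants may depend on the wind. Suppose that $R\to\infty$. By Lemma \ref{L:F} and \eqref{E:SPEED}, $dQ/dR=F/u_R\ge c$, so $u_R>Q/R\ge c$ for large $R$. Then $U\ge u_R^2$ is bounded below, and $r^2\le U+3\le CU$. Since $\Pi\ge U/m^2$, inequality \eqref{E:DOWN} gives $m\ge cR^{\ep/2}r^2$. Hence $p\to\infty$ and $d\ln r/ds\to-\infty$. This contradicts $r>1$.

So $R$, $L=\ln(R/r)$ and $Q$ are increasing and bounded, and they converge as $\theta\uparrow\theta_F$. The inequality $D>0$ says that $m^3<\kappa^2r^2R^2U$, so $m$ is bounded. By \eqref{E:SPEED}, both $u_R$ and $1-1/m=Q/(Ru_R)$ stay away from zero. The limit points of $m$ form an interval, and each of them solves the limit of \eqref{E:G}, which has at most four roots. Therefore $m$ converges and $P_F\in\Sigma$.

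If $D(P_F)>0$, we could continue further by \eqref{E:SUPER}. So $D(P_F)=0$. If $N(P_F)<0$, then
\[
\frac{dD}{ds}=VD-3(1-D)\frac ND\to+\infty,
\]
which is impossible for a positive function tending to zero.
\end{proof}

\subsection{Uniform bounds up to the test cone}

In the rest of this section $c$ and $C$ depend only on $\beta$, and both $\lambda$ and $\omega$ are large. We introduce
\[
x=\frac r{\sqrt\lambda},\qquad y=\frac m{x^2},\qquad \ell=L-L(\theta_A).
\]
Then $x=y=1$ at $\theta_A$, $R/R_A=xe^\ell$, and
\begin{equation}\label{E:SCALED}
1-D=\frac{y^3\cos^2\theta}{\omega^2}\,\frac{r^2}U,\qquad p=\frac y\omega\,\frac{\sqrt\lambda}{u_R}\,\sin\theta .
\end{equation}
The \emph{test cone} $\theta=\theta_1$ is defined by
\[
64\,\omega\cos^2\theta_1=1 .
\]
If $D\ge0$ and $\theta\le\theta_1$, then \eqref{E:SCALED} and $U<r^2$ give
\begin{equation}\label{E:YMAX}
y\le4\omega .
\end{equation}

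\begin{lemma}\label{L:UNIF}
There is a constant $C_*=C_*(\beta)$ such that, if $\lambda$ and $\omega$ are sufficiently large in terms of $\beta$, every wind satisfies
\[
\ell\le C_*,\qquad y\le C_*x\qquad\text{for }\ \theta_A\le\theta\le\min(\theta_1,\theta_F).
\]
\end{lemma}

\begin{proof}
We use a continuity argument. Assume that
\begin{equation}\label{E:BOOT}
x\ge\frac12,\qquad \int_{\theta_A}^{\theta}q\,dL\le1
\end{equation}
on an initial subinterval. There $r^2/2\le U\le r^2$. Also $w\le U$, because $D\ge0$. Hence $\Pi$ is comparable to $\lambda x^2/m^2$, and $r^2\Pi$ is comparable to $\lambda^2/y^2$. By \eqref{E:DOWN},
\begin{equation}\label{E:YGROW}
y(\tilde\theta)\le Cy(\theta)\big(R(\tilde\theta)/R(\theta)\big)^{\alpha}\qquad\text{for }\theta_A\le\tilde\theta\le\theta,\qquad \alpha=\ep/2 .
\end{equation}
In particular $y\ge c$.

At each point either $g\ge\frac12$ or $j\ge r^2/2\ge\lambda/8$. So Lemma \ref{L:F} gives $\dot Q\ge c\lambda$. Since $\dot L\le y\sqrt\lambda/(\omega R)$, we deduce from \eqref{E:YGROW} that
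\[
\ell(\theta)\le\frac{Cy(\theta)}{\omega\sqrt\lambda\,R(\theta)^\alpha}\int_{\theta_A}^\theta R^{\alpha-1}\,dQ .
\]
Integrating by parts and using $0\le Q\le2\sqrt\lambda R$, we bound the integral by $2\sqrt\lambda R(\theta)^\alpha/\alpha$. With \eqref{E:YMAX} this yields
\begin{equation}\label{E:ELL}
\ell\le\frac{Cy}\omega\le C .
\end{equation}
Next, \eqref{E:UP} and \eqref{E:BOOT} give $m\le Cx(R/R_A)^2=Cx^3e^{2\ell}$. Hence $y\le Cx$.

It remains to improve \eqref{E:BOOT}. We have
\[
q=\frac{mj^2}{r^2U}\le\frac{Cy}{x^2}\le\frac Cy\le\frac{C}{\sqrt{\omega\ell}},
\]
where the last step uses both $y\ge c$ and $y\ge c\omega\ell$. Therefore $\int q\,dL\le C\omega^{-1/2}\le\frac12$. Finally, wherever $x\le1$ we have $y\le C$, and so $x\ge e^{-\ell}\ge e^{-C/\omega}\ge\frac34$ by \eqref{E:ELL}.
\end{proof}

\subsection{Regularity at the fast point}

Below, $o(1)$ refers to the limit $\min(\lambda,\omega)\to\infty$ with $\beta$ fixed, and is uniform over the winds considered.

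\begin{proposition}\label{P:FAST}
Let $\lambda$ and $\omega$ be sufficiently large in terms of $\beta$, and consider a wind with $\theta_F\le\theta_1$.
\begin{enumerate}
\item[(a)] The inequality is strict: $\theta_F<\theta_1$.
\item[(b)] If $N(P_F)=0$, the wind extends analytically past $\theta_F$, with $D'(\theta_F)<0$. At $\theta_F$,
\[
p=2-\beta+o(1),\qquad \omega\cos^2\theta_F\le1,\qquad \lambda^{-1/2}(u_R,u_\theta,v_\phi)=(\sqrt2,0,0)+o(1).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
At $P_F$ we have $x\ge\frac12$ by the previous proof, so \eqref{E:SCALED} gives $y^3\ge\omega^2/2$. By Lemma \ref{L:UNIF}, the quantities
\[
\lambda^{-1},\quad R^{-1},\quad y^{-1},\quad x^{-2},\quad yx^{-2},\quad m^{-1}
\]
are therefore $o(1)$ at $P_F$. For functions on $\Sigma$, write $f\approx f_0$ if $f-f_0$ and its first derivatives in $(s,L,n)$ are $o(1)$ at $P_F$. Each of the six quantities is a constant times the exponential of a fixed linear form in $(s,L,n)$, so each is $\approx0$. From \eqref{E:ANG} and \eqref{E:J},
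\[
\frac U{r^2}=1-\frac{3-2/R}{\lambda x^2}\approx1,\qquad \frac j\lambda=1-\frac1y\,\frac{1-x^{-2}}{1-m^{-1}}\approx1,\qquad \frac{u_\phi}r=-1+\frac j{\lambda x^2}\approx-1 .
\]
By \eqref{E:SCALED}, the derivatives of $D$ at $P_F$ are bounded. It follows that
\[
q=\frac y{x^2}\frac{j^2}{\lambda^2}\frac{r^2}U\approx0,\qquad \frac{u_\theta^2}\lambda=\frac{1-D}y\frac U{r^2}\approx0,\qquad \frac{v_\phi^2}\lambda=\frac{j^2}{\lambda^2x^2}\approx0 .
\]
Then \eqref{E:J} gives $u_R^2/\lambda\approx2$. Since $w/U=(1-m^{-1})(1-D)$, we also have
\begin{equation}\label{E:AA}
A_1/U\approx2-\beta+D,\qquad A_2/U\approx-(1+D).
\end{equation}
By \eqref{E:SCALED} and \eqref{E:YMAX}, $p$ is bounded at $P_F$. Hence
\begin{equation}\label{E:NF}
N(P_F)=2-\beta-p+o(1).
\end{equation}

\emph{Proof of part (a).} If $\theta_F=\theta_1$, then \eqref{E:SCALED} gives $y/\omega=4+o(1)$ and $p=2\sqrt2+o(1)$. So $N(P_F)<0$, which contradicts Proposition \ref{P:END}.

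\emph{Proof of part (b).} Now \eqref{E:NF} gives $p=2-\beta+o(1)$. By \eqref{E:SCALED}, $y\ge\omega$, and hence $\omega\cos^2\theta_F\le1$. In particular $\sin\theta\approx1$. From \eqref{E:SCALED} and \eqref{E:AA},
\[
p\approx\frac y{\sqrt2\,\omega},\qquad 1-D\approx\frac{y^3e^{-2L}}{\omega^2},\qquad N\approx2-\beta+D-p(1+D).
\]
Using $V\ln y=2(p-1)$, $\pa_n\ln y=1$ and $VL=p$, we find at $P_F$
\[
\begin{pmatrix}VD&\pa_nD\\ VN&\pa_nN\end{pmatrix}
=\begin{pmatrix}6-4p&-3\\ (1-p)(6-2p)&2p-3\end{pmatrix}+o(1).
\]
The determinant is $-2p^2+o(1)<0$. Hence $\{D=N=0\}$ is an analytic curve near $P_F$, and the field $Y$ of \eqref{E:Y} vanishes on it. The nonzero eigenvalues of $dY=V\otimes dD+\pa_n\otimes dN$ are those of the matrix above, so they have opposite signs. By Lemma \ref{L:SADDLE}, the wind lies on the analytic stable arc through $P_F$.

Let $\zeta\neq0$ be tangent to this arc at $P_F$, so that
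\[
\nu_-\zeta=dD(\zeta)\,V+dN(\zeta)\,\pa_n .
\]
If $dD(\zeta)=0$, then $\zeta$ is parallel to $\pa_n$, which is impossible because $\pa_nD=-3$. Thus $ds(\zeta)=dD(\zeta)/\nu_-\ne0$. The arc is therefore a graph over $s$, with $dD/ds=\nu_-<0$ at $P_F$. By analyticity it solves \eqref{E:SUPER} on both sides of $P_F$. Since $dL/ds=p>0$, it is also a graph over $\theta$.
\end{proof}

\section{Proofs of the main theorems}\label{S:MAIN}

\begin{proof}[Proof of Theorem \ref{T:ONE}]
Fix $\kappa\ge\kappa_0$. By Lemmas \ref{L:OPEN} and \ref{L:ENDS}, the segment $\{\kappa\}\times[\sigma_0,K\kappa]$ meets both of the disjoint open sets $\cS$ and $\cO$. It therefore meets $\cA$. Proposition \ref{P:ALF} provides the wind. The stated properties follow from that proposition, Lemma \ref{L:STRUCT} and the signs in $\Omega_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:TWO}]
Choose $\Lambda\ge5$ so large that, for $\lambda,\omega\ge\Lambda$, condition \eqref{E:H} holds, Lemma \ref{L:UNIF} and Proposition \ref{P:FAST} apply, and the asymptotics of Proposition \ref{P:FAST}(b) imply \eqref{E:JET}. The last requirement can be met because $d\ln r/ds=1-p=-\ep+o(1)$ at $\theta_F$. It is then enough to find a pair $(\kappa,\sigma)\in\cA$ with
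\begin{equation}\label{E:GOAL}
\omega\ge\Lambda,\qquad \theta_F\le\theta_1,\qquad N(P_F)=0 .
\end{equation}

Put $\kappa_1=\Lambda\lambda^{-3/2}\ge\kappa_0$. For $\kappa=\kappa_1$ the angle $\theta_1$ does not depend on $\lambda$. By Lemma \ref{L:POS}(a), there is a $\lambda_*\ge\Lambda$ such that for $\lambda\ge\lambda_*$
\begin{equation}\label{E:LEFT}
\theta_F>\theta_A>\theta_1\qquad\text{whenever }(\kappa_1,\sigma)\in\cA .
\end{equation}
Fix such a $\lambda$. Choose $\kappa_2>\kappa_1$ so large that Lemma \ref{L:POS}(b) applies and $L(\theta_1)>1+C_*$. By Lemma \ref{L:UNIF},
\begin{equation}\label{E:RIGHT}
\theta_F<\theta_1\qquad\text{whenever }(\kappa_2,\sigma)\in\cA .
\end{equation}

Suppose that \eqref{E:GOAL} has no solution in the rectangle $\mathcal K=[\kappa_1,\kappa_2]\times[\sigma_0,K\kappa_2]$. By Propositions \ref{P:END} and \ref{P:FAST}(a), the compact set $\cA\cap\mathcal K$ is then the disjoint union of
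\[
\cA_+=\{\theta_F>\theta_1\}\qquad\text{and}\qquad \cA_-=\{\theta_F<\theta_1,\ N(P_F)>0\}.
\]
Both sets are relatively open in $\cA\cap\mathcal K$. For $\cA_+$ this follows from Proposition \ref{P:ALF} and continuous dependence in the region $D>0$. For $\cA_-$ we use in addition that the orbit of $Y$ crosses $D=0$ transversally, since $YD=-3N<0$ at $P_F$. Hence both sets are compact.

By \eqref{E:LEFT} and \eqref{E:RIGHT}, the union of $\cA_+$ with the side $\kappa=\kappa_1$ of $\mathcal K$ is disjoint from the union of $\cA_-$ with the side $\kappa=\kappa_2$. Let $f_1$ be a continuous function on $\mathcal K$ that equals $-1$ on the first union and $1$ on the second. Let
\[
f_2=\operatorname{dist}(\,\cdot\,,\mathcal K\setminus\cO)-\operatorname{dist}(\,\cdot\,,\mathcal K\setminus\cS).
\]
By Lemmas \ref{L:OPEN} and \ref{L:ENDS}, $f_2$ is negative on the side $\sigma=\sigma_0$, positive on the side $\sigma=K\kappa_2$, and zero exactly on $\cA\cap\mathcal K$.

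The Poincar\'e--Miranda theorem \cite{Ku} states that two continuous functions with these signs on the two pairs of opposite sides of a rectangle have a common zero. But $|f_1|=1$ on $\cA\cap\mathcal K$. This contradiction shows that \eqref{E:GOAL} has a solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:THREE}]
By Proposition \ref{P:END}, $R$ is bounded. Since $\cos\theta=r/R>1/R$, it follows that $\theta_*<\frac\pi2$. The remaining assertions are contained in Lemma \ref{L:STRUCT} and Proposition \ref{P:END}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} Blandford, R. D., Payne, D. G., Hydromagnetic flows from accretion discs and the production of radio jets. \emph{Mon. Not. R. Astr. Soc.} \textbf{199}, 883--903 (1982).

\bibitem{Ce} Ceccobello, C., Heemskerk, M., Cavecchi, Y., et al., A study of radial self-similar non-relativistic MHD outflow models: parameter space exploration and application to the water fountain W43A. \emph{Mon. Not. R. Astr. Soc.} \textbf{501}, 2071--2090 (2021).

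\bibitem{Co} Contopoulos, J., A simple type of magnetically driven jets: an astrophysical plasma gun. \emph{Astrophys. J.} \textbf{450}, 616 (1995).

\bibitem{CL} Contopoulos, J., Lovelace, R. V. E., Magnetically driven jets and winds: exact solutions. \emph{Astrophys. J.} \textbf{429}, 139 (1994).

\bibitem{Fe} Ferreira, J., Magnetically-driven jets from Keplerian accretion discs. \emph{Astron. Astrophys.} \textbf{319}, 340 (1997).

\bibitem{FC} Ferreira, J., Casse, F., Stationary accretion disks launching super fast-magnetosonic MHD jets. \emph{Astrophys. J.} \textbf{601}, L139 (2004).

\bibitem{GHJ} Guo, Y., Had\v zi\'c, M., Jang, J., Larson--Penston self-similar gravitational collapse. \emph{Comm. Math. Phys.} \textbf{386}, 1551--1601 (2021).

\bibitem{HM} Hastings, S. P., McLeod, J. B., \emph{Classical Methods in Ordinary Differential Equations.} Graduate Studies in Mathematics \textbf{129}, Amer. Math. Soc. (2012).

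\bibitem{Ke} Kelley, A., The stable, center-stable, center, center-unstable, unstable manifolds. \emph{J. Differential Equations} \textbf{3}, 546--570 (1967).

\bibitem{KS} K\"onigl, A., Salmeron, R., The effects of large-scale magnetic fields on disk formation and evolution. arXiv:1004.1875 (2010).

\bibitem{Ku} Kulpa, W., The Poincar\'e--Miranda theorem. \emph{Amer. Math. Monthly} \textbf{104}, 545--550 (1997).

\bibitem{MRRS} Merle, F., Rapha\"el, P., Rodnianski, I., Szeftel, J., On the implosion of a compressible fluid I: Smooth self-similar inviscid profiles. \emph{Ann. of Math.} \textbf{196}, 567--778 (2022).

\bibitem{Os} Ostriker, E. C., Self-similar magnetocentrifugal disk winds with cylindrical asymptotics. \emph{Astrophys. J.} \textbf{486}, 291 (1997).

\bibitem{TS} Tsinganos, K., Sauty, C., Surlantzis, G., Trussoni, E., Contopoulos, J., On the relation of limiting characteristics to critical surfaces in magnetohydrodynamic winds. \emph{Mon. Not. R. Astr. Soc.} \textbf{283}, 811 (1996).

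\bibitem{VT} Vlahakis, N., Tsinganos, K., Sauty, C., Trussoni, E., A disk-wind model with correct crossing of all MHD critical surfaces. \emph{Mon. Not. R. Astr. Soc.} \textbf{318}, 417 (2000).

\end{thebibliography}
\end{document}
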